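# The sharp stability rate for the inverse resonance problem with finite data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a compactly supported complex potential on the half-line is fixed by its eigenvalues and resonances in a disc of radius $R$, each known up to an error $\varepsilon$. Under an a priori $L^p$ bound, the worst-case error in the primitive of the potential is comparable to $(\log R/R)^{1-1/p}+\varepsilon^{(p-1)/(2p-1)}$. For exact data we also find the leading constant as $R\to\infty$. For Hölder classes we find the sharp rate for the potential itself.

## 1. Introduction and results

Let $B(Q)$ be the set of complex $q\in L^1(0,\infty)$ supported in $[0,1]$ with $\|q\|_1\le Q$. The Jost solution $\psi_q(z,x)$ solves $-y''+qy=z^2y$ and equals $e^{izx}$ for $x\ge1$. The Jost function $\psi_q(z)=\psi_q(z,0)$ is entire. Its zeros, always counted with multiplicity, give the Dirichlet eigenvalues and resonances.

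Call $q$ and $\tilde q$ **$(R,\varepsilon)$-close** if some zeros of $\psi_q$ can be paired one-to-one with some zeros of $\psi_{\tilde q}$ so that paired zeros differ by at most $\varepsilon$ and every unpaired zero of either function has modulus at least $R$. For $\varepsilon=0$ this says that the zeros in $|z|<R$ coincide. Throughout,
$$v=\tilde q-q,\qquad V(x)=\int_x^1v,\qquad \gamma=1-\frac1p .$$

### Previous results

For real potentials, Korotyaev proved uniqueness [6] and stability [7] from the full set of zeros. The finite-data problem was treated by Marletta, Shterenberg and Weikard [1]. For $q,\tilde q\in B(Q)$ with $\|v\|_p\le M$, $1<p\le2$, and large $R$, they proved
$$\|V\|_\infty\le C\Big[(\log R)^{\frac{2p-2}{2p-1}}R^{-\frac{(p-1)^2}{6p(2p-1)}}+\varepsilon R^{1/6}\log R\,\exp(17e\varepsilon R^{1/6})\Big].$$

The best improvement I know of is due to Geynts and Shkalikov [3], building on [2]. For $1<p\le\infty$, exact data and any $\delta\in(0,1)$, they obtain
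$$\|V\|_\infty\le C R^{-(1-\delta)\frac{p-1}{3p-2}}\qquad(R\ge R_0).$$
If also $\int v=0$ and $v'$ is bounded in $L^r$, they bound $v$ itself by $CR^{-(1-\delta)\frac{r-1}{2r-1}\frac{p-1}{3p-2}}$. They also allow errors in the reciprocals of the zeros, at the cost of a term that grows with $R$.

Bledsoe [5] treated the problem on the line. Shterenberg [4] recently treated Robin boundary conditions, with rate $R^{-(p-1)/(9p-3)}$. I know of no earlier matching lower bounds.

### New results

The basic estimate needs only the $L^1$ bound. Put
$$\mu(h)=\sup\Big\{\int_I|v| : I\text{ an interval of length at most }h\Big\}.$$

**Theorem 1.** There is $C=C(Q)$ with the following property. If $q,\tilde q\in B(Q)$ are $(R,\varepsilon)$-close, with $R>0$ and $0\le\varepsilon\le1$, then
$$\|V\|_\infty\le C\Big(\mu(h)+\frac{\varepsilon}{h}+\frac{e^{-hR/3}}{h^2}\Big)\qquad\text{for every }0<h\le1 .$$

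Fix $Q,M>0$ and $1<p\le\infty$. Let $\Omega_p(R,\varepsilon)$ be the supremum of $\|V\|_\infty$ over all $(R,\varepsilon)$-close pairs in $B(Q)$ with $\|v\|_p\le M$. This is the best possible right-hand side in the theorem of [1].

**Theorem 2 (sharp order).** For all $R\ge2$ and $0\le\varepsilon\le1$,
$$\Omega_p(R,\varepsilon)\asymp\Big(\frac{\log R}{R}\Big)^{1-1/p}+\varepsilon^{\frac{p-1}{2p-1}} .$$
The constants in both directions depend only on $Q,M,p$.

**Theorem 3 (sharp constant).** Let $\varepsilon=0$, or more generally $\varepsilon=\varepsilon(R)=o\big((\log R/R)^{2-1/p}\big)$. Then, as $R\to\infty$,
$$\Omega_p(R,\varepsilon)=(1+o(1))\,M\left(\frac2\pi\Big(3-\frac1p\Big)\frac{\log R}{R}\right)^{1-1/p}.$$

For example, take $p=2$ and exact data. The bounds of [1] and [3] are $R^{-1/36}(\log R)^{2/3}$ and $R^{-1/4+\delta}$. The true value is asymptotic to $M\sqrt{5\log R/(\pi R)}$.

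For $\sigma=m+\alpha$, with $m\ge0$ an integer and $0<\alpha\le1$, write $C^\sigma=C^{m,\alpha}[0,1]$.

**Theorem 4 (the potential itself).** Let $R\ge2$ and $0\le\varepsilon\le1$. The supremum of $\|\tilde q-q\|_\infty$ over all $(R,\varepsilon)$-close pairs in $B(Q)$ with $\|\tilde q-q\|_{C^\sigma}\le M$ is comparable to
$$\Big(\frac{\log R}{R}\Big)^{\sigma}+\varepsilon^{\frac{\sigma}{\sigma+2}},$$
with constants depending only on $Q,M,\sigma$.

All lower bounds are proved with real potentials, so Theorems 2–4 also hold in the self-adjoint class.

**Method.** The papers [1, 3] estimate the difference of two Jost functions and invert a truncated Fourier transform. We instead use the logarithm of the Jost function, which is additive in the zeros. This leads to a version of the Poisson formula for resonances (see [9]). We test it against functions whose Laplace transforms are exponentially small at all unknown zeros. For Theorem 1 these are gamma densities, as in the Post–Widder inversion formula [10]. For Theorem 3 they come from the harmonic measure of a half-disc. The passage from kernels to potentials follows [1, §5].

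**Notation.** We write $\mathcal Lg(s)=\int_0^\infty e^{-st}g(t)\,dt$ and $\mathbb H=\{\operatorname{Re}\lambda\ge0\}$. The symbol $*$ denotes convolution on $[0,\infty)$. In Sections 2 and 3, $C$ depends only on $Q$.

## 2. Transformation kernels

We use the following classical fact ([1, §2]; see also [3, 8]). For $q_1,q_2\in B(Q)$ there is a continuous kernel $K_{12}(x,t)$, defined for $0\le x\le t$ and vanishing for $x+t\ge2$, such that
$$\psi_{q_2}(z,x)=\psi_{q_1}(z,x)+\int_x^\infty K_{12}(x,t)\psi_{q_1}(z,t)\,dt. \tag{1}$$
For $0\le\beta\le\alpha\le1$, the function $W(\alpha,\beta)=K_{12}(\alpha-\beta,\alpha+\beta)$ satisfies
$$W(\alpha,\beta)=\frac12\int_\alpha^1(q_2-q_1)+\int_\alpha^1\!\!\int_0^\beta[q_2(\xi-\zeta)-q_1(\xi+\zeta)]W(\xi,\zeta)\,d\zeta\,d\xi. \tag{2}$$

Let $K_q$ be the kernel for the pair $(0,q)$, and put $k_q(t)=K_q(0,t)$. Then
$$D_q(s):=\psi_q(is)=1+\mathcal Lk_q(s).$$
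Gronwall's inequality, applied to $\max_\beta|W(\alpha,\beta)|$ in (2), gives
$$|K_q(x,t)|\le\tfrac12e^Q\int_{(x+t)/2}^\infty|q|. \tag{3}$$

**Lemma 5.** Let $q,\tilde q\in B(Q)$. Put $d=k_{\tilde q}-k_q$ and $r(x)=d(2x)-\frac12V(x)$ for $0\le x\le 1$.

(a) We have $r(1)=0$, and $r$ is Lipschitz with constant $\Lambda(Q)\|v\|_1$, where $\Lambda(Q)=Qe^Q(2+Qe^Q)$.

(b) We have $\|r\|_\infty\le C\|d\|_1$.

*Proof.* (a) Let $U$ and $\tilde U$ solve (2) for the pairs $(0,q)$ and $(0,\tilde q)$. Then
$$(\tilde U-U)(\alpha,\beta)=\tfrac12V(\alpha)+\int_\alpha^1\!\!\int_0^\beta P\,d\zeta\,d\xi,\qquad P=v(\xi-\zeta)\tilde U+q(\xi-\zeta)(\tilde U-U).$$
By (3) and Gronwall, $\|\tilde U-U\|_\infty\le\frac12e^Q(1+Qe^Q)\|v\|_1$. Hence $|P(\xi,\zeta)|\le g(\xi-\zeta)$ for a function $g$ with $\|g\|_1\le\frac12\Lambda(Q)\|v\|_1$.

Now $r(x)=\int_x^1\int_0^xP\,d\zeta\,d\xi$. Changing $x$ to $x'$ changes the rectangle of integration by two strips. Each strip contributes at most $|x-x'|\,\|g\|_1$.

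(b) Let $K_{12}$ and $W$ belong to the pair $(q,\tilde q)$, and put $k_{12}=K_{12}(0,\cdot)$. By (1) and uniqueness of the Fourier transform,
$$d(t)=k_{12}(t)+\int_0^tk_{12}(u)K_q(u,t)\,du .$$
Gronwall gives $\|k_{12}\|_1\le C\|d\|_1$, and therefore $\|k_{12}-d\|_\infty\le C\|d\|_1$.

Put $m(\alpha)=\max_\beta|W(\alpha,\beta)|$. Subtracting from (2) its value at $\beta=\alpha$ gives
$$|W(\alpha,\beta)-k_{12}(2\alpha)|\le2Q\int_\alpha^1m .$$
By Gronwall again, $\int_0^1m\le C\|k_{12}\|_1$. Now take $\beta=0$ and use $W(\alpha,0)=\frac12V(\alpha)$. ∎

The next lemma lets us prescribe a Jost function.

**Lemma 6.** There are absolute constants $c_0,C_0>0$ with the following property. Let $k$ be real and absolutely continuous on $[0,2]$, with $k(2)=0$. Put $g(x)=-4k'(2x)$ on $[0,1]$. If $\|g\|_1\le c_0$, then $k=k_q$ for a real $q$ supported in $[0,1]$ with $\|q-g\|_\infty\le C_0\|g\|_1^2$.

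*Proof.* Define $\mathcal N(q)$ by $-4k_q'(2x)=q(x)+\mathcal N(q)(x)$. By Lemma 5(a), $\mathcal N(0)=0$ and
$$\|\mathcal N(\tilde q)-\mathcal N(q)\|_\infty\le2\Lambda(Q')\|\tilde q-q\|_1\qquad\text{on }B(Q').$$
Choose $c_0$ with $2\Lambda(2c_0)\le\frac12$, and take $Q'=2\|g\|_1$. Then $q\mapsto g-\mathcal N(q)$ is an $L^1$-contraction of the set of real elements of $B(Q')$ into itself. Its fixed point satisfies $k_q'=k'$ and $k_q(2)=0$, so $k_q=k$. Also $\|q-g\|_\infty\le2\Lambda(Q')Q'\le C_0\|g\|_1^2$. ∎

## 3. The logarithm of the Jost function

Put $a=1+\frac32Qe^Q$ and $\kappa(t)=e^{-at}k_q(t)$. By (3), $\int_0^\infty e^t|\kappa|\,dt\le\frac13$. Hence
$$\ell=\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\kappa^{*m}$$
is bounded and continuous on $[0,\infty)$, and $e^t\ell\in L^1$. For $\operatorname{Re}s\ge-1$,
$$\exp\mathcal L\ell(s)=1+\mathcal L\kappa(s)=D_q(s+a).$$

If $z_j$ are the zeros of $\psi_q$, then the zeros of $1+\mathcal L\kappa$ are $-\lambda_j$, where
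$$\lambda_j=a+iz_j,\qquad\operatorname{Re}\lambda_j>1 .$$
We have $|1+\mathcal L\kappa(0)|\ge\frac23$ and $|1+\mathcal L\kappa(s)|\le\frac43e^{2|s|}$. By Jensen's formula, the number of $\lambda_j$ with $|\lambda_j|\le\rho$ is at most $\log2+2e\rho$. There are none when $\rho\le1$, so this number is always at most $7\rho$. Integration by parts gives
$$\sum_j(1+h|\lambda_j|)^{-4}\le 3/h\qquad(h>0). \tag{4}$$

Define $\tilde\kappa,\tilde\ell,\tilde\lambda_j$ from $\tilde q$ in the same way, and put
$$f=\tilde\ell-\ell .$$

**Lemma 7.** (a) For $0\le x\le1$,
$$\big|\tfrac12V(x)-e^{2ax}f(2x)\big|\le C\int_0^2|f|.$$
In particular, $\|V\|_\infty\le C\|f\|_\infty$.

(b) For $t,u\ge0$ and $0<h\le1$,
$$|f(t+u)-f(t)|\le C(1+u/h)\,\mu(h).$$

*Proof.* Let $d_a=\tilde\kappa-\kappa=e^{-at}d$, which is supported in $[0,2]$. Then $f=d_a+d_a*G$, where
$$G=\sum_{m\ge2}\frac{(-1)^{m-1}}m\sum_{j=0}^{m-1}\tilde\kappa^{*j}*\kappa^{*(m-1-j)},\qquad\|G\|_1\le\tfrac12,\quad\|G\|_\infty\le C .$$
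Thus $\|d_a\|_1\le2\int_0^2|f|$ and $\|f-d_a\|_\infty\le C\|d_a\|_1$. Together with Lemma 5(b), this proves (a).

For (b), it suffices by subdivision to treat $u\le h$. Note that $h\|v\|_1\le2\mu(h)$. Lemma 5(a) therefore gives
$$h\|d_a\|_\infty\le C\mu(h),\qquad |d_a(t+u)-d_a(t)|\le C\mu(h).$$
The corresponding increment of $d_a*G$ is at most $C\mu(h)\|G\|_1+h\|d_a\|_\infty\|G\|_\infty\le C\mu(h)$. ∎

Call $\Phi$ *admissible* if it is holomorphic near $\mathbb H$ and is $O((1+|\lambda|)^{-4})$ on $\mathbb H$. Its inverse transform
$$\phi(t)=\frac1{2\pi}\int_{\mathbb R}\Phi(iy)e^{iyt}\,dy$$
is bounded and continuous. By Cauchy's theorem, $\phi(t)=0$ for $t\le0$.

**Lemma 8 (trace formula).** For admissible $\Phi$,
$$\int_0^\infty t\,\ell(t)\phi(t)\,dt=-\sum_j\Phi(\lambda_j).$$

*Proof.* Take the logarithmic derivative of the Hadamard factorization of $1+\mathcal L\kappa$ at $s=-iy$. For some constant $c_1$, this gives
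$$\int_0^\infty t\,\ell(t)e^{iyt}\,dt=-c_1-\sum_j\Big(\frac1{\lambda_j-iy}-\frac1{\lambda_j}\Big).$$
Since $|\lambda_j-iy|\ge1$, we have $|\lambda_j|\le(1+|y|)|\lambda_j-iy|$. So the $j$th term is at most $(1+|y|)^2|\lambda_j|^{-2}$ in modulus. We may therefore multiply by $\Phi(iy)/2\pi$ and integrate term by term. Closing the contour to the right gives
$$\int_{\mathbb R}\Phi(iy)\,dy=0,\qquad\frac1{2\pi}\int_{\mathbb R}\frac{\Phi(iy)}{\lambda_j-iy}\,dy=\Phi(\lambda_j),$$
and the formula follows. ∎

**Lemma 9.** Let $q,\tilde q\in B(Q)$ be $(R,\varepsilon)$-close, with $\varepsilon\le1$. Let $0<h\le1$, and assume that $n:=h(R-a)>0$. Suppose that $\Phi$ is admissible and that, on $\mathbb H$,
$$|\Phi(\lambda)|+|\Phi'(\lambda)|\le\frac{A}{(1+|\lambda|)^4},\qquad|\Phi(\lambda)|\le\frac{A\eta}{(1+|\lambda|)^4}\quad\text{when }|\lambda|\ge n .$$
Put $\rho_t(u)=(t+hu)/(t+h)$. Then for all $t\ge0$,
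$$\Big|\int_0^\infty\rho_t(u)f(t+hu)\phi(u)\,du\Big|\le CA\Big(\frac\varepsilon h+\frac\eta{h^2}\Big).$$

*Proof.* The function $\Psi(\lambda)=e^{-t\lambda}\Phi(h\lambda)$ is admissible, with inverse transform $h^{-1}\phi((\cdot-t)/h)$. By Lemma 8,
$$(t+h)\int_0^\infty\rho_t(u)f(t+hu)\phi(u)\,du=\sum_j\Psi(\lambda_j)-\sum_j\Psi(\tilde\lambda_j).$$

An unpaired zero has $h|\lambda_j|\ge n$. By (4), the unpaired zeros of both functions contribute at most $6A\eta/h$.

On $\mathbb H$ we have $|\Psi'(\lambda)|\le A(t+h)(1+h|\lambda|)^{-4}$. The segment joining $\lambda_j$ to its partner lies in $\mathbb H$ and has length at most $\varepsilon$. On this segment, $1+h|\lambda|\ge\frac12(1+h|\lambda_j|)$. By (4), the pairs contribute at most $48A(t+h)\varepsilon/h$.

Finally, divide by $t+h\ge h$. ∎

## 4. The upper bounds

### Proof of Theorem 1

We prove
$$\|f\|_\infty\le C(Q)\big(\mu(h)+\varepsilon/h+h^{-2}e^{-hR/3}\big). \tag{5}$$
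Theorem 1 then follows from Lemma 7(a).

If $n=h(R-a)<1$, then $hR<1+a$, and (5) follows from $\|f\|_\infty\le C(Q)$. So let $n\ge1$, and take
$$\Phi(\lambda)=(1+\lambda)^{-4}(1+\lambda/n)^{-n}.$$
Since $|1+w|^2\ge1+|w|^2$ on $\mathbb H$, Lemma 9 applies with $A=24$ and $\eta=2^{-n/2}\le Ce^{-hR/3}$.

Here $\phi$ is a convolution of two gamma densities. It is a probability density with mean $5$ and variance $4+1/n\le5$. Hence $\int\rho_t\phi\ge1$. Also $0\le\rho_t(u)\le1+u$. By Lemma 7(b),
$$|f(t)|\le\Big|\int_0^\infty\rho_t(u)f(t+hu)\phi(u)\,du\Big|+C\mu(h)\int_0^\infty(1+u)^2\phi(u)\,du .$$
Lemma 9 now gives (5). ∎

### The upper bound in Theorem 2

Hölder's inequality gives $\mu(h)\le Mh^\gamma$. Take
$$h=\max\{9\log R/R,\ \varepsilon^{1/(1+\gamma)}\}.$$
If $h>1$, then $\|V\|_\infty\le M\le Mh^\gamma$. Otherwise $\varepsilon/h\le h^\gamma$ and $h^{-2}e^{-hR/3}\le R^{-1}\le h^\gamma$, so (5) gives
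$$\|V\|_\infty+\|f\|_\infty\le Ch^\gamma . \tag{6}$$
Since $\gamma/(1+\gamma)=(p-1)/(2p-1)$, this is the required bound. ∎

### The upper bound in Theorem 4

Let $0<H\le1$ and $x\in[0,1]$. Choose a subinterval of $[0,1]$ of length $H$ that contains $x$. On it, $V$ differs from its Taylor polynomial of degree $m+1$ at $x$ by at most $MH^{\sigma+1}$. Markov's inequality for this polynomial gives
$$\|v\|_\infty\le C_\sigma\big(H^{-1}\|V\|_\infty+MH^\sigma\big).$$

Apply Theorem 1 with $h=\theta H$, and use $\mu(h)\le\theta H\|v\|_\infty$. For a small fixed $\theta=\theta(Q,\sigma)\le1$, this term is absorbed into the left side. We obtain
$$\|v\|_\infty\le C\big(H^\sigma+\varepsilon H^{-2}+H^{-3}e^{-\theta HR/3}\big).$$
Take $H=\max\{3(\sigma+3)\theta^{-1}\log R/R,\ \varepsilon^{1/(\sigma+2)}\}$. If $H\le1$, each term in the bracket is at most $H^\sigma$. If $H>1$, use $\|v\|_\infty\le M$. ∎

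### The upper bound in Theorem 3

The principal branch of $\arctan$ is holomorphic off the rays $\pm i[1,\infty)$. It satisfies
$$\operatorname{Re}\arctan\lambda=\tfrac12\arg\big(1-|\lambda|^2+2i\operatorname{Re}\lambda\big).$$
Consequently,
$$\begin{aligned}\operatorname{Re}\arctan\lambda&\ge\arctan\operatorname{Re}\lambda&&(\operatorname{Re}\lambda>0),\\ \operatorname{Re}\arctan\lambda&\ge\pi/4&&(\operatorname{Re}\lambda>0,\ |\lambda|\ge1),\\ |\operatorname{Re}\arctan\lambda|&<\pi/4&&(|\lambda|<1).\end{aligned} \tag{7}$$

Fix $c>\frac4\pi(2+\gamma)$. Put $h=c\log R/R$ and $n=h(R-a)=c\log R+o(1)$. All estimates below are uniform over the pairs that define $\Omega_p(R,\varepsilon)$. By (6) and the assumption on $\varepsilon$, we have $\|f\|_\infty=O(h^\gamma)$. We claim that
$$\sup_{t\ge h}|f(t)|=o(h^\gamma). \tag{8}$$

Let $\delta>0$ be so small that $c(\pi/4-\delta)>2+\gamma$, and set
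$$\vartheta(\lambda)=(1+\delta^2)\big(\arctan(\lambda+\delta)-\arctan\delta\big).$$
Then $\vartheta(0)=0$, $\vartheta'(0)=1$, and each derivative of $\vartheta$ is bounded on $\mathbb H$. By (7), $\operatorname{Re}\vartheta\ge0$ on $\mathbb H$, and $\operatorname{Re}\vartheta\ge\pi/4-\delta$ on $\mathbb H\cap\{|\lambda|\ge1\}$.

Put
$$\Phi_n(\lambda)=(1+\delta\lambda)^{-4}e^{-n\vartheta(\lambda/n)} .$$
For each $j\ge0$ and all $n\ge1$, we have $|\Phi_n^{(j)}|\le C_{\delta,j}(1+|\lambda|)^{-4}$ on $\mathbb H$. Lemma 9 applies with $A$ depending only on $\delta$, and with $\eta=e^{-(\pi/4-\delta)n}=o(h^{2+\gamma})$. It gives
$$\sup_{t\ge0}\Big|\int_0^\infty\rho_t(u)f(t+hu)\phi_n(u)\,du\Big|=o(h^\gamma). \tag{9}$$

As $n\to\infty$, $\Phi_n$ and its derivatives converge pointwise on $i\mathbb R$ to $\Phi_\infty(\lambda)=(1+\delta\lambda)^{-4}e^{-\lambda}$ and its derivatives. Three integrations by parts and dominated convergence give $\sup_{u\ge0}(1+u)^3|\phi_n-\phi_\infty|\to0$. Hence $\int(1+u)|\phi_n-\phi_\infty|\,du\to0$. Since $\|f\|_\infty=O(h^\gamma)$, estimate (9) also holds with $\phi_\infty$ in place of $\phi_n$.

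The function $\phi_\infty$ is the density of $1+\delta\Gamma$, where $\Gamma$ has density $x^3e^{-x}/6$ on $(0,\infty)$. For $u\ge1$ we have $1\le\rho_t(u)\le u$. Lemma 7(b), at scale $\delta h$, gives
$$|f(t+hu)-f(t+h)|\le C\Big(1+\frac{u-1}\delta\Big)M(\delta h)^\gamma .$$
Therefore
$$\sup_{t\ge0}|f(t+h)|\le CM(\delta h)^\gamma+o(h^\gamma),$$
with $C$ independent of $\delta$. Letting $R\to\infty$ and then $\delta\to0$ proves (8).

By (8), $\int_0^2|f|\le h\|f\|_\infty+o(h^\gamma)=o(h^\gamma)$. Lemma 7(a) now gives $\sup_{x\ge h/2}|V(x)|=o(h^\gamma)$. For $x\le h/2$, Hölder's inequality gives $|V(x)-V(h/2)|\le M(h/2)^\gamma$. Thus
$$\|V\|_\infty\le(M+o(1))\Big(\frac{c\log R}{2R}\Big)^\gamma .$$
Finally let $c\downarrow\frac4\pi(2+\gamma)$, and note that $2+\gamma=3-1/p$. ∎

## 5. The lower bound in Theorem 3

The Jost function of the zero potential is identically $1$. So it suffices to construct a potential with a large integral whose Jost function has no zeros in $|z|\le R$.

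**Lemma 10.** For each $\tau\in(0,1)$ there is a sum $\Theta(s)=\sum_{j=0}^Jc_je^{-j\beta s}$, with $\beta>0$ and real $c_j$, such that
$$\Theta(0)=1,\qquad\Theta'(0)=-\tau,\qquad|\Theta|\le1\text{ on }i\mathbb R,\qquad|\Theta(s)|\le e^{\pi/4}\text{ for }|s|\le1 .$$

*Proof.* Choose $\beta>0$ with $\rho:=\tau(e^\beta-1)/\beta<1$. Put $b=\tau/\beta$ and $m(s)=b(1-e^{-\beta s})$. Then $m$ maps the closed unit disc into $\{|w|\le\rho\}$, and maps $i\mathbb R$ into the circle $|w-b|=b$.

The compact set $E=\{|w|\le\rho\}\cup\{|w-b|\le b\}$ has connected complement and avoids the cuts of $\arctan$. Near $E$, write
$$e^{-\arctan w}=1-w+w^2G(w),$$
with $G$ holomorphic. By Runge's theorem, for each $\eta>0$ there is a polynomial $P$ with $|P-G|\le\eta$ on $E$. By symmetry under conjugation, we may take $P$ to have real coefficients.

Put $\Theta=1-m+m^2P(m)$. This has the required form, and the required value and derivative at $0$.

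On the circle $|w-b|=b$ we have $\operatorname{Re}w=|w|^2/(2b)$. So (7) gives $|e^{-\arctan w}|\le1-c'|w|^2$ there, for some $c'>0$. Hence $|\Theta|\le1$ on $i\mathbb R$ if $\eta\le c'$.

By (7) again, $\max_{|w|\le\rho}|e^{-\arctan w}|<e^{\pi/4}$. This gives the last bound when $\eta$ is small. ∎

Fix $0<M'<M$, $\tau\in(0,1)$ and $0<c<\frac4\pi(2+\gamma)$. Choose $\delta>0$ with $c(\pi/4+\delta)<2+\gamma$, and a probability density $\chi\in C_c^\infty(0,\delta)$. For large $R$, put
$$n=\lfloor c\log R\rfloor,\qquad h=n/R .$$
The constants below do not depend on $R$.

**Step 1: the profile.** The function $\Theta(\lambda/n)^n$ is the Laplace transform of a real signed measure $\nu_n$ on $[0,J\beta]$ of total mass $1$. On $i\mathbb R$ it is bounded by $1$ and converges pointwise to $e^{-\tau\lambda}$. By Fourier inversion and dominated convergence, $\chi*\nu_n\to\chi(\cdot-\tau)$ uniformly.

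Put $T=J\beta+\delta+1$ and
$$w_n(u)=\int_0^u(\chi-\chi*\nu_n).$$
These functions are smooth and supported in $[0,T]$. They converge uniformly to $\chi*1_{[0,\tau]}$. With Young's inequality, this gives
$$\int w_n=\tau+o(1),\qquad\|w_n\|_p\le\tau^{1/p}+o(1). \tag{10}$$

For $t\ge0$, define
$$f_0(t)=Ah^\gamma\int_{t/h}^\infty w_n(u)\,du,\qquad A=\tfrac14M'(\tau/2)^{-1/p}.$$
Then $f_0$ is supported in $[0,Th]$. With $\lambda=hs$, its Laplace transform is
$$F(s)=\frac{Ah^{1+\gamma}}\lambda\Big(\int w_n-\mathcal L\chi(\lambda)\,\frac{1-\Theta(\lambda/n)^n}\lambda\Big).$$
On $|s|=R$ we have $|\lambda|=n$. Lemma 10 and the maximum principle give
$$\max_{|s|\le R}|F(s)|\le Ch^{1+\gamma}e^{(\pi/4+\delta)n}=o(1/h). \tag{11}$$
The last equality holds because $c(\pi/4+\delta)<2+\gamma$.

**Step 2: a zero-free function.** Let $N=\lfloor2/(Th)\rfloor$ and
$$k=\sum_{j=1}^N\frac{f_0^{*j}}{j!}.$$
This function is real, is continuous on $[0,\infty)$, and vanishes for $t\ge2$. Moreover, $1+\mathcal Lk=\sum_{j=0}^NF^j/j!$.

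For large $R$, (11) gives $|F|\le N/10$ on $|s|\le R$. On that disc,
$$\big|e^{-F}(1+\mathcal Lk)-1\big|\le e^{2|F|}\frac{|F|^{N+1}}{(N+1)!}\le e^{N/5}\Big(\frac e{10}\Big)^{N+1}<1 .$$
So $1+\mathcal Lk$ has no zeros in $|s|\le R$.

**Step 3: the potential.** Write $k=f_0+f_0*f_1$, where $f_1=\sum_{j=2}^Nf_0^{*(j-1)}/j!$. Then $\|f_1\|_\infty=O(h^\gamma)$. Since $|f_0(0)|+\|f_0'\|_1=O(h^\gamma)$, we have, uniformly,
$$(k-f_0)'=f_0(0)f_1+f_0'*f_1=O(h^{2\gamma}).$$
Thus $g(x)=-4k'(2x)$ has $\|g\|_1=O(h^\gamma)$. Lemma 6 gives a real $q$ with $k_q=k$ and
$$q(x)=M'(\tau h/2)^{-1/p}\,w_n(2x/h)+O(h^{2\gamma})\qquad\text{in }L^\infty(0,1).$$

By (10), for large $R$ we have $\|q\|_p\le M$, $q\in B(Q)$, and
$$\int_0^1q=(M'+o(1))\Big(\frac{\tau c\log R}{2R}\Big)^\gamma .$$
By Step 2, the pair $(0,q)$ is $(R,0)$-close. Now let $M'\uparrow M$, $\tau\uparrow1$ and $c\uparrow\frac4\pi(2+\gamma)$. Since $\Omega_p(R,\varepsilon)\ge\Omega_p(R,0)$, Theorem 3 is proved. ∎

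## 6. The remaining lower bounds

We show that a perturbation concentrated near $x=0$ can move all the zeros very little.

**Proposition 11.** For every sufficiently small $b>0$ there is a constant $C_b$ with the following property. Let $q=b1_{[0,1]}$ and $\tilde q=q+v$, where $v$ is supported in $[0,h]$, $0<h\le\frac12$, and $0<\|v\|_1\le1$. Suppose that $\eta:=C_bh\|v\|_1<\frac1{12}$. Then there is a bijection between all zeros of $\psi_q$ and all zeros of $\psi_{\tilde q}$ that moves each zero by at most $3\eta$.

*Proof.* Write $D=D_q$, $\tilde D=D_{\tilde q}$ and $y(x)=\psi_q(is,x)$. For $|s|\ge10$, put $\omega=s\sqrt{1+b/s^2}$. On $[0,1]$,
$$y(x)=Ye^{-\omega x}+Xe^{\omega x},\qquad Y=\frac{\omega+s}{2\omega}e^{\omega-s},\qquad X=\frac{b\,e^{-\omega-s}}{2\omega(\omega+s)} .$$
Thus $D=X+Y$. Uniformly for $|s|\ge10$, we have $\omega-s=O(b)$ and
$$Y=1+O(b),\quad\frac{dY}{ds}=O(b),\quad\frac1X\frac{dX}{ds}=-2-\frac2s+O(b),\quad|X|\asymp\frac{b\,e^{-2\operatorname{Re}s}}{|s|^2}.$$
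For $|s|\le10$, (3) gives $D=1+O(b)$. So for small $b$, the inequality $|D|\le\frac14$ forces $|s|>10$ and $|X|\ge0.7$. Hence
$$|D(s)|\le\tfrac14\quad\Longrightarrow\quad|D'(s)|\ge1. \tag{12}$$

Next we show that, for a suitable $C_b$,
$$|\tilde D-D|\le\eta\,(1+|D|)\qquad\text{on }\mathbb C. \tag{13}$$
Let $S$ solve $-S''+\tilde qS=-s^2S$ with $S(0)=0$ and $S'(0)=1$. The Wronskian $yS'-y'S$ equals $D$ at $x=0$. It equals $\tilde D$ for $x\ge h$, where the two Jost solutions agree. Therefore
$$\tilde D-D=\int_0^hv\,y\,S\,dx .$$
The Volterra equation for $S$ and Gronwall's inequality give
$$|S(x)|\le C\min(h,|s|^{-1})\,e^{|\operatorname{Re}s|x}\qquad(0\le x\le h).$$

If $\operatorname{Re}s\ge0$ or $|s|\le10$, then (1) and (3) give $|yS|\le Ch$. In the remaining case, the formula for $y$ gives
$$|yS|\le C\min(h,|s|^{-1})\big(e^{-2h\operatorname{Re}s}+|X|\big).$$
Here we use the three bounds
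$$e^{-2h\operatorname{Re}s}\le\big(C|s|^2|X|/b\big)^h\le C(b)\,|s|^{2h}(1+|X|),$$
$$\min(h,|s|^{-1})\le h^{1-2h}|s|^{-2h}\le3h|s|^{-2h},\qquad|X|\le|D|+2 .$$
So in all cases $|yS|\le C_bh(1+|D|)$, which proves (13).

By (12), any local inverse of $D$ over the disc $|w|<\frac14$ has derivative bounded by $1$. It therefore continues along every path in that disc. By the monodromy theorem, $D$ maps each component of $\{|D|<\frac14\}$ conformally onto the disc, with a $1$-Lipschitz inverse. In particular, each component contains exactly one zero of $D$.

By (13), every zero of $\tilde D$ satisfies $|D|\le\eta/(1-\eta)<3\eta$. In each component, we have $|\tilde D-D|<|D|$ on the curve $|D|=3\eta$. By Rouché's theorem, each component contains exactly one zero of $\tilde D$. It lies within $3\eta$ of the zero of $D$ in that component. ∎

Fix such a $b$ with $b\le Q/2$.

### The lower bound in Theorem 2

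The function $\Omega_p(R,0)$ is nonincreasing in $R$. So Theorem 3 gives, for all $R\ge2$,
$$\Omega_p(R,\varepsilon)\ge\Omega_p(R,0)\ge c(\log R/R)^\gamma .$$

For $0<\varepsilon\le1$, apply Proposition 11 with
$$h=\tfrac12\varepsilon^{1/(1+\gamma)},\qquad v=Ah^{-1/p}1_{[0,h]},\qquad A=\min\{1,\ M,\ Q/2,\ 1/(13C_b)\}.$$
Then $\|v\|_p=A$ and $\|v\|_1=V(0)=Ah^\gamma$. Also $\eta=C_bAh^{1+\gamma}\le\varepsilon/13$. The pair lies in $B(Q)$ and is $(R,\varepsilon)$-close for every $R$. Hence
$$\Omega_p(R,\varepsilon)\ge\tfrac12A\,\varepsilon^{\gamma/(1+\gamma)}.$$
The two lower bounds together complete the proof. ∎

### The lower bound in Theorem 4

Fix a real nonzero $\chi\in C_c^\infty(0,1)$. For $0<H\le\frac12$, put $v(x)=AH^\sigma\chi(x/H)$. For a small $A>0$ independent of $H$, we have $\|v\|_{C^\sigma}\le M$ and $\|v\|_1\le\min(1,Q/2)$. Moreover,
$$\|v\|_\infty=A\|\chi\|_\infty H^\sigma,\qquad\|v\|_1=A\|\chi\|_1H^{\sigma+1}.$$

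For $\varepsilon>0$, take $H=\frac12\varepsilon^{1/(\sigma+2)}$ and $q=b1_{[0,1]}$. If $A$ is small, Proposition 11 shows that $q$ and $q+v$ are $(R,\varepsilon)$-close for every $R$. This gives the term $\varepsilon^{\sigma/(\sigma+2)}$.

Next take $H=\log R/(2R)$ and the pair $(0,v)$. By (3), $k_v$ is supported in $[0,2H]$. For $|z|\le R$,
$$|\psi_v(z)-1|\le CH\|v\|_1e^{2HR}\le CAH^{\sigma+2}R .$$
Since $H^2R$ is bounded for $R\ge2$, the right side is less than $1$ when $A$ is small. So the pair is $(R,0)$-close, which gives the term $(\log R/R)^\sigma$. ∎

## References

1. M. Marletta, R. Shterenberg, R. Weikard, *On the inverse resonance problem for Schrödinger operators*, Comm. Math. Phys. 295 (2010), 465–484; arXiv:0905.0171.
2. V. L. Geynts, A. A. Shkalikov, *Estimate of the ratio of two entire functions whose zeros coincide in the disk*, Mat. Zametki 99 (2016), 887–896.
3. V. L. Geynts, A. A. Shkalikov, *Stability in the inverse resonance problem for the Schrödinger operator*, arXiv:1912.03678.
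4. R. Shterenberg, *Inverse resonance problem for the half-line Schrödinger operator with a complex Robin boundary condition*, arXiv:2610.14323.
5. M. Bledsoe, *Stability of the inverse resonance problem on the line*, arXiv:1201.1856.
6. E. Korotyaev, *Inverse resonance scattering on the half line*, Asymptot. Anal. 37 (2004), 215–226.
7. E. Korotyaev, *Stability for inverse resonance problem*, Int. Math. Res. Not. 2004, no. 73, 3927–3936.
8. V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.
9. S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, American Mathematical Society, 2019.
10. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
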